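\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbf{T}}
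\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Effective generation of pluricanonical direct images]
{A short proof of effective generation for pluricanonical direct images in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Onuki proved a mixed characteristic version of the global generation theorems of Popa--Schnell and Ejiri for direct images of pluricanonical bundles. We give a short proof of his theorem, including its form over an arbitrary complete local domain. The proof works directly with stable sections. It needs neither $+$-stable direct images, nor Fujita-type vanishing, nor the comparison theorem for test ideals in mixed characteristic.
\end{abstract}

\maketitle
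\tableofcontents

\section{Introduction}

Let $\sL$ be an ample and globally generated line bundle on a smooth complex projective variety $Y$ of dimension $n$. By Kodaira vanishing, $\omega_Y\otimes\sL^{n+1}$ is globally generated, in accordance with Fujita's freeness conjecture. Popa and Schnell \cite{PS14} found a pluricanonical form of this fact for morphisms: if $X$ is smooth and projective and $f\colon X\to Y$ is surjective, then $f_*\omega_X^m\otimes\sL^l$ is globally generated as soon as $m\ge1$ and $l\ge m(n+1)$.

In characteristic $p$ their statement fails for $m=1$ (see \cite{SZ20}). Ejiri \cite{Eji24,Eji23} recovered it for large $m$ when the canonical divisor is relatively ample. In mixed characteristic, the absolute case was treated in \cite{BMP23,HLS24}, and the relative case is the following theorem of Onuki. Our purpose is to prove it more simply.

\begin{main}[{the main theorem of \cite{Onu24}}]\label{main:A}
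Let $(R,\fm)$ be a complete DVR of mixed characteristic $(0,p)$. Consider a surjective morphism $f\colon X\to Y$ of integral flat projective $R$-schemes, where $X$ is normal, and put $n=\dim Y_\fm$. Let $\Delta\ge0$ be a $\QQ$-divisor such that $K_X+\Delta$ is $\QQ$-Cartier of index $r$. Let $V\subset Y$ be open, and assume the following on $U=f^{-1}(V)$.
\begin{itemize}
\item $(K_X+\Delta)|_U$ is ample over $V$.
\item At each $x\in U$, the completed pair $(\widehat{\sO}_{X,x},\Delta)$ is BCM-regular if $x$ has residue characteristic $p$, and klt if $x$ has residue characteristic $0$.
\end{itemize}
Let $\sL$ be an ample and globally generated line bundle on $Y$. Then there is an integer $m_0$ such that
\[
 f_*\sO_X(m(K_X+\Delta))\otimes\sL^l
\]
is globally generated over $V$ whenever $m\ge m_0$, $r\mid m$ and $l\ge m(n+1)$.
\end{main}

Here a sheaf is \emph{globally generated over $V$} if its global sections generate its stalk at every point of $V$. Onuki also has a version over any complete local base, stated with the $+$-test ideal $\tau_+$ of Hacon, Lamarche and Schwede. Our proof covers it as well.

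\begin{main}[{\cite[\S5]{Onu24}}]\label{main:B}
Let $(R,\fm)$ be a complete Noetherian local domain of residue characteristic $p>0$. Take $f,n,\Delta,r,V,U$ as in Theorem~\ref{main:A}, but drop the flatness assumption and replace the second condition on $U$ by $\tau_+(\sO_X,\Delta)|_U=\sO_U$. Let $\sL$ be an ample line bundle on $Y$ such that $\sL^j$ is globally generated, where $j\ge1$. Then the conclusion of Theorem~\ref{main:A} holds with the bound $l\ge m(jn+1)$.
\end{main}

The condition on $\tau_+$ holds, for instance, when $U$ is regular and $\Delta|_U$ has simple normal crossing support and coefficients less than $1$ \cite[Proposition 4.24]{HLS24}.

\subsection{Outline of the proof}
Put $D=K_X+\Delta$. A section is called stable if it is the trace of a compatible system of sections on all alterations of $X$. The proof has three steps.
\begin{enumerate}
\item At a BCM-regular closed point, some stable section of some line bundle does not vanish (Proposition~\ref{prop:bcm}). This follows from a Koszul complex on the complement of the point. At a klt point of the generic fiber, such a section on that fiber can be written down explicitly (Proposition~\ref{prop:klt}).
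\item Take $V$ affine. The stable sections with poles allowed outside $U$ form an ideal of $\bigoplus_m H^0(U,mD)$. By the first step this ideal has no zeros, so it contains everything of large degree (Claim~\ref{claim:ideal}). This determines $m_0$.
\item Fix $m\ge m_0$. The same Koszul lemma shows that generation for the twist $l+1$ implies generation for the twist $l$, as long as $l\ge m(n+1)$ (Claim~\ref{claim:descent}).
\end{enumerate}

\subsection{Relation to earlier work}
The proof in \cite{Onu24} first develops a theory of $+$-stable direct images, based on the $+$-test ideal, with rules for \'etale base change, birational modification and restriction to open sets. It then compares these sheaves with ordinary direct images, using Keeler's Fujita-type vanishing \cite{Kee03} on a relatively ample model. We do not construct these sheaves, and step (2) replaces the comparison.

To pass from Theorem~\ref{main:B} to Theorem~\ref{main:A}, Onuki invokes \cite[Theorem B]{BMP25}, which compares the various test ideals by means of the $p$-adic Riemann--Hilbert functor. Step (1) replaces that theorem by two short arguments. This is the largest saving, and we do not know an earlier source for the proof of Proposition~\ref{prop:bcm}.

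Two substantial results on mixed characteristic remain as inputs, both of which are also inputs of \cite{Onu24}: Bhatt's vanishing theorem (Theorem~\ref{thm:bhatt}), and the fact that finite covers and alterations define the same stable sections (Theorem~\ref{thm:finite}). We do not simplify their proofs. In characteristic zero we use resolution of singularities and Kawamata--Viehweg vanishing.

Several ideas are borrowed. Stable sections come from \cite{BST15,BMP23,TY23}, and Proposition~\ref{prop:klt} is a form of the description of multiplier ideals by alterations in \cite{BST15}. The Koszul argument in Proposition~\ref{prop:mult} is that of \cite[Theorem 6.1]{HLS24} and \cite[\S4]{Onu24}, which goes back to \cite[\S9.6]{Laz04} and \cite{ST14}. Stable sections are treated as graded ideals or submodules in \cite{Eji17} and \cite[\S5]{BMP23}. The use of local cohomology to detect base points is due to Smith \cite{Smi97}. Finally, the induction in step (3) is the minimal twist argument of Popa and Schnell \cite{PS14}, with the numerics of \cite[Theorem 3.1]{Eji23}.

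\section{Preliminaries}

We allow two kinds of base ring, so that one argument applies both to $X$ and to its generic fiber.

\begin{setting}\label{setting}
The ring $(R,\fm)$ is either a complete Noetherian local domain of residue characteristic $p>0$, or a field of characteristic $0$ with $\fm=0$. The morphism $f\colon X\to Y$ is a surjection of integral projective $R$-schemes, $X$ is normal, $d=\dim X$ and $n=\dim Y_\fm$. We fix a canonical divisor, so that $\omega_X=\sO_X(K_X)\subset K(X)$. We also fix a $\QQ$-divisor $\Delta\ge0$ such that $D\coloneqq K_X+\Delta$ is $\QQ$-Cartier of index $r$.
\end{setting}

This setting is in force from now on. We write $H^i(X,M)$ for $H^i(X,\sO_X(M))$, and regard sections of $\sO_X(M)$ as rational functions. Bigness of a divisor refers to the generic fiber over the image in $\Spec R$.

\subsection{Duality}
Write $(-)^\vee=\Hom_R(-,E)$, where $E$ is the injective hull of $R/\fm$. This functor is exact and faithful. For an $R$-scheme $W$, let $H^i_\fm(W,-)$ denote cohomology with supports in the closed fiber. Canonical sheaves are taken with respect to a normalized dualizing complex of $R$. If $W$ is integral and projective of dimension $d$, then Grothendieck duality and local duality give an isomorphism
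\begin{equation}\label{eq:duality}
 \Hom(\sF,\omega_W)\cong H^d_\fm(W,\sF)^\vee,
\end{equation}
functorial in the coherent sheaf $\sF$ (see \cite[\S2.1]{BMP23}). Under it, the trace map of a generically finite surjection is dual to pullback.

\subsection{Alterations and vanishing}
Fix an algebraic closure $\overline{K(X)}$. An \emph{alteration} is a projective generically finite surjection $W\to X$, with $W$ normal and integral, together with a $K(X)$-embedding $K(W)\subset\overline{K(X)}$. The alterations form a directed system.

A \emph{divisor over $X$} will mean a $\QQ$-Cartier $\QQ$-divisor $N$ on some alteration, identified with all of its pullbacks. Adjoining roots of local equations shows that $N$ is Cartier on all sufficiently large $W$. We may therefore put
\[
 \sH^i(N)\coloneqq\varinjlim_W H^i_\fm(W,N).
\]

For an integral scheme $W$, let $W^+$ be its normalization in an algebraic closure of its function field. We write $\nu\colon X^+\to X$ for the projection.

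\begin{theorem}[{\cite{Bha21}, \cite[Corollary 3.7]{BMP23}}]\label{thm:bhatt}
Let $(T,\fn)$ be an excellent local ring of residue characteristic $p>0$, and let $\sA$ be a big and semiample line bundle on an integral proper $T$-scheme $W$. Then $H^i_\fn(W^+,\sA^{-1})=0$ for $i<\dim W$. In particular, if $T$ is a domain, then $H^i_\fn(T^+)=0$ for $i<\dim T$.
\end{theorem}

The theorem applies to $\QQ$-Cartier divisors too, as they become Cartier on a finite cover.

\begin{corollary}\label{cor:vanishing}
If $N$ is a big and semiample divisor over $X$, then $\sH^i(-N)=0$ for $i<d$.
\end{corollary}

\begin{proof}
In residue characteristic $p$, each class in $H^i_\fm(W,-N)$ dies on a finite cover of $W$ by Theorem~\ref{thm:bhatt}. In characteristic $0$ it dies on a resolution of $W$ by Kawamata--Viehweg vanishing \cite[Theorem 4.3.1]{Laz04}.
\end{proof}

\subsection{Koszul complexes}
We will use the following standard diagram chase twice.

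\begin{lemma}\label{lem:koszul}
Let $\sA$ be a line bundle on a scheme, generated by global sections $s_0,\dots,s_e$. Let $h^i$ be additive functors on vector bundles that turn short exact sequences into long exact cohomology sequences. Suppose that $h^i(\sA^k)=0$ for $i<q$ and $1\le k\le e+1$. Then
\[
 (s_0,\dots,s_e)\colon h^q(\sO)\to h^q(\sA)^{\oplus(e+1)}
\]
is injective.
\end{lemma}

\begin{proof}
The Koszul complex of $s_0,\dots,s_e$ is exact. It breaks into short exact sequences of vector bundles
\[
 0\to\sE_k\to(\sA^k)^{\oplus\binom{e+1}{k}}\to\sE_{k+1}\to0
 \qquad(1\le k\le e+1),
\]
with $\sE_1=\sO$ and $\sE_{e+2}=0$. Descending induction on $k$ gives $h^i(\sE_k)=0$ for $i<q$. The kernel in question is a quotient of $h^{q-1}(\sE_2)=0$.
\end{proof}

\section{Stable sections}

In this section we define stable sections, prove a multiplication formula for them, and construct them at BCM-regular and klt points.

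\subsection{Definition and first properties}

\begin{definition}
For a divisor $N$ over $X$, let $\bT(N)\subset K(X)$ be the image of the trace map
\[
 \sH^d(-N)^\vee=\varprojlim_W H^0(W,\omega_W(N))
 \longrightarrow\omega_X\otimes K(X)=K(X).
\]
\end{definition}

\begin{lemma}\label{lem:basic}
Let $N$ and $N'$ be divisors over $X$, and let $M$ be a Cartier divisor on $X$.
\begin{enumerate}
\item If $u\in K(X)^\times$ and $N\le N'+\dv(u)$, then $u\,\bT(N)\subset\bT(N')$.
\item $\bT(M-D)\subset H^0(X,M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), multiplication by $u$ sends $\omega_W(N)$ into $\omega_W(N')$ and commutes with traces. Since $X$ is normal, (2) can be checked on its regular locus. There $K_X$ is Cartier and $M-D\le M-K_X$, so the trace sends $\omega_W(M-D)$ into $\omega_X(M-K_X)=\sO_X(M)$.
\end{proof}

\begin{definition}
The elements of $\bT(M-D)$ are the \emph{stable sections} of $\sO_X(M)$. A point $x\in X$ is \emph{good} if, for some Cartier divisor $M$, a stable section generates $\sO_X(M)$ at $x$.
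\end{definition}

The good points form an open set. In residue characteristic $p$, stable sections can be computed with finite covers alone.

\begin{theorem}[{\cite[Lemma 4.8, Corollary 4.13]{BMP23}; see \cite[Lemma 3.8]{HLS24}}]\label{thm:finite}
Suppose that $R$ has residue characteristic $p>0$, and let $M$ be a Cartier divisor on $X$. Then $\bT(M-D)$ is the image of the Matlis dual of the natural map
\[
 H^d_\fm(X,\omega_X(-M))\to H^d_\fm(X,\nu_*\sO_{X^+}(D-M)).
\]
\end{theorem}

\begin{remark}\label{rmk:tau}
This image is the module $\mathbf B^0(X,\Delta;\sO_X(M))$ of \cite{BMP23,HLS24}. The ideal $\tau_+(\sO_X,\Delta)$ is defined so that this module generates $\tau_+(\sO_X,\Delta)\otimes\sO_X(M)$ when $M$ is a large multiple of a very ample divisor \cite[\S4 and Lemma 3.3(c)]{HLS24}. Hence every point at which $\tau_+(\sO_X,\Delta)$ is the unit ideal is good. We need nothing else about $\tau_+$.
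\end{remark}

\subsection{Multiplication by sections from the base}

\begin{proposition}\label{prop:mult}
Let $A$ be a globally generated Cartier divisor on $Y$, and let $N$ be a divisor over $X$ such that $N-nf^*A$ is big and semiample. Then, for every Cartier divisor $G\sim aA$ with $a\ge1$,
\[
 \bT(N+f^*G)=H^0(Y,G)\cdot\bT(N).
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:basic}(1) gives the inclusion $\supset$ and lets us assume $G=aA$. The hypothesis on $N$ also holds for $N+f^*A$, so by induction we may take $G=A$.

Let $t_1,\dots,t_c$ generate the $R$-module $H^0(Y,A)$. Let $R^+$ be the integral closure of the image of $R$ in $\overline{K(X)}$. As $R$ is henselian, $R^+$ is local, and its residue field $\kappa$ is algebraically closed. Choose $n+1$ general $\kappa$-linear combinations of the $t_i$; they have no common zero on $Y_\kappa$. Lift them to $R^+$-linear combinations $s_0,\dots,s_n$. By properness these have no common zero on $Y_{R^+}$. Their coefficients are regular functions on some alteration $W_0$, so they generate $\sO_{W_0}(f^*A)$.

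Apply Lemma~\ref{lem:koszul} on $W_0$ with $q=d$ and
\[
 h^i(\sE)=\varinjlim_W H^i_\fm\bigl(W,\sE\otimes\sO_W(-N-f^*A)\bigr).
\]
Its hypothesis holds by Corollary~\ref{cor:vanishing}, because $N-(k-1)f^*A$ is big and semiample for $k\le n+1$. Thus a class in $\sH^d(-N-f^*A)$ killed by $s_0,\dots,s_n$ is zero. A class killed by $t_1,\dots,t_c$ is killed by $s_0,\dots,s_n$, so
\[
 (t_1,\dots,t_c)\colon\sH^d(-N-f^*A)\to\sH^d(-N)^{\oplus c}
\]
is injective. Its Matlis dual is surjective, and taking traces gives $\bT(N+f^*A)=\sum_i t_i\bT(N)$.
\end{proof}

\subsection{BCM-regular points and klt points}
Suppose first that $R$ has residue characteristic $p>0$, and let $x\in X$ be a closed point. Then $x\in X_\fm$, and $\dim\sO_{X,x}=d$ by the dimension formula. Write $rD=\dv(u)$ near $x$. The pair $(\widehat\sO_{X,x},\Delta)$ is \emph{BCM-regular} \cite[Definitions 6.2 and 6.9]{MS21} exactly when
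\[
 H^d_x(\omega_X)\xrightarrow{\ u^{1/r}\ }H^d_x(B)
\]
is injective for every perfectoid big Cohen--Macaulay $(\widehat\sO_{X,x})^+$-algebra $B$.\footnote{In \cite{Onu24} the condition is written with $K_X\ge0$ and with source $H^d_x(\sO_X)$. That module surjects onto $H^d_x(\omega_X)$, so the condition as written there also gives this injectivity.}
Such algebras exist; the $p$-adic completion of $(\widehat\sO_{X,x})^+$ is one \cite{Bha21}. Any such $B$ receives a map from $\sO_{X,x}^+$, and the stalk of $\nu_*\sO_{X^+}(D)$ at $x$ is $u^{-1/r}\sO_{X,x}^+$. Therefore BCM-regularity implies that
\begin{equation}\label{eq:plus}
 H^d_x(\omega_X)\to H^d_x(\nu_*\sO_{X^+}(D))\quad\text{is injective.}
\end{equation}

\begin{proposition}\label{prop:bcm}
Suppose that $R$ has residue characteristic $p>0$. Then every closed point $x\in X$ satisfying \eqref{eq:plus} is good.
\end{proposition}

\begin{proof}
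Choose an ample Cartier divisor $A$ on $X$ and sections $s_0,\dots,s_e\in H^0(X,A)$ whose only common zero is $x$. Then choose a Cartier divisor $M$ such that $M-D-(e+1)A$ is ample. Put $\sG=\nu_*\sO_{X^+}(D-M)$. For a vector bundle $\sE$ on $X\setminus\{x\}$, set
\[
 h^i(\sE)=H^i_{X_\fm\setminus\{x\}}(X\setminus\{x\},\sE\otimes\sG).
\]
The long exact sequence for the supports $\{x\}\subset X_\fm$ reads
\[
 \cdots\to H^i_x(\sG(kA))\to H^i_\fm(X,\sG(kA))\to h^i(\sO(kA))
 \to H^{i+1}_x(\sG(kA))\to\cdots.
\]
Let $0\le k\le e+1$. The first two terms vanish for $i<d$, by Theorem~\ref{thm:bhatt} over $\sO_{X,x}$ and over $R$ respectively. So $h^i(\sO(kA))=0$ for $i<d-1$, and
\[
 h^{d-1}(\sO(kA))=\ker\bigl(H^d_x(\sG(kA))\to H^d_\fm(X,\sG(kA))\bigr).
\]
Lemma~\ref{lem:koszul} on $X\setminus\{x\}$, with $q=d-1$, now says that \emph{a nonzero class in $H^d_x(\sG)$ killed by $s_0,\dots,s_e$ has nonzero image in $H^d_\fm(X,\sG)$.}

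Take a nonzero element $\eta\in H^d_x(\omega_X(-M))$ with $\fm_x\eta=0$. Its image in $H^d_x(\sG)$ is nonzero by \eqref{eq:plus}, and is killed by the $s_i$ because they vanish at $x$. Hence $\eta$ has nonzero image under
\[
 H^d_x(\omega_X(-M))\to H^d_\fm(X,\omega_X(-M))\to H^d_\fm(X,\sG).
\]
By Theorem~\ref{thm:finite}, some stable section $b$ of $\sO_X(M)$, viewed as a functional on the middle term, is nonzero on the image of $\eta$. By the functoriality of \eqref{eq:duality}, this functional factors through
\[
 b\colon H^d_\fm(X,\omega_X(-M))\to H^d_\fm(X,\omega_X).
\]
So $b\eta\ne0$ in $H^d_x(\omega_X)$. As $\fm_x\eta=0$, the section $b$ does not vanish at $x$.
\end{proof}

\begin{proposition}[{cf.\ \cite{BST15}}]\label{prop:klt}
Suppose that $R$ is a field of characteristic $0$. Then every point $x$ at which $(X,\Delta)$ is klt is good.
\end{proposition}

\begin{proof}
Choose an effective Cartier divisor $M$ that contains the non-klt locus and avoids $x$. After replacing $M$ by a multiple, all discrepancies of $(X,\Delta-M)$ are greater than $-1$, as one checks on a log resolution.

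Let $\beta$ be the rational $d$-form corresponding to $1\in K(X)$, so that $\dv(\beta)=K_X$. Let $g\colon W\to X$ be an alteration on which $D$ is Cartier. The valuation of a prime divisor $F'\subset W$ restricts on $K(X)$ to $e\cdot\ord_F$, for some $e\ge1$ and some prime divisor $F$ on a birational model of $X$. The ramification formula gives, as in the proof of \cite[Proposition 5.20]{KM98},
\[
 1+\ord_{F'}\bigl(\dv(g^*\beta)+g^*(M-D)\bigr)
 =e\bigl(1+a(F,X,\Delta-M)\bigr)>0.
\]
The left side is an integer, so $g^*\beta\in H^0(W,\omega_W(M-D))$. The forms $g^*\beta/\deg g$ are compatible under traces and have trace $\beta$. Thus $1$ is a stable section of $\sO_X(M)$, and it is a generator at $x$.
\end{proof}

\section{Global generation for pluricanonical bundles}

Both theorems of the introduction follow from the next one.

\begin{theorem}\label{thm:general}
In Setting~\ref{setting}, let $V\subset Y$ be open and put $U=f^{-1}(V)$. Assume that $D|_U$ is ample over $V$ and that all points of $U$ are good. Let $\sL$ be an ample line bundle on $Y$ such that $\sL^j$ is globally generated, where $j\ge1$. Then there is an integer $m_0$ such that $f_*\sO_X(mD)\otimes\sL^l$ is globally generated over $V$ whenever $m\ge m_0$, $r\mid m$ and $l\ge m(jn+1)$.
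\end{theorem}

\begin{proof}
The nonvanishing loci of sections of positive powers of $\sL^j$ are affine and form a basis of the topology of $Y$. Since $V$ is quasi-compact, we may assume that $V$ is such a locus, that it is nonempty, and that $\sL|_V$ is trivial. Thus $\sL=\sO_Y(L)$ with $L|_V=0$, and $V=Y\setminus\Supp G$ for an effective Cartier divisor $G\sim ajL$ with $a\ge1$. Write $H=f^*L$ and $\Gamma=f^*G$.

Let $m$ range over the nonnegative multiples of $r$, and put
\[
 S_m=H^0(U,mD),\qquad J_m=\bigcup_{k\ge1}\bT\bigl((m-1)D+k\Gamma\bigr).
\]
By Lemma~\ref{lem:basic}, the union is increasing and $J_m\subset S_m$.

\begin{claim}\label{claim:ideal}
$J_m=S_m$ for all large $m$.
\end{claim}

Let $M$ be a Cartier divisor on $X$. Any $u\in H^0(U,mD-M)$ lies in $H^0(X,mD-M+k\Gamma)$ for large $k$. So Lemma~\ref{lem:basic}(1) gives
\begin{equation}\label{eq:ideal}
 H^0(U,mD-M)\cdot\bT(M-D)\subset J_m.
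\end{equation}
The case $M=m'D+k\Gamma$ shows that $J=\bigoplus J_m$ is an ideal of $S=\bigoplus S_m$.

Given $x\in U$, choose a stable section $b$ generating some $\sO_X(M)$ at $x$. Since $D|_U$ is ample, for large $m$ there is $u\in H^0(U,mD-M)$ that does not vanish at $x$. By \eqref{eq:ideal}, $ub$ is an element of $J_m$ generating $\sO_X(mD)$ at $x$. Thus $J$ has no zeros on $U=\Proj S$. As $S$ is a finitely generated algebra over $S_0$, the quotient $S/J$ vanishes in large degrees. This proves Claim~\ref{claim:ideal}.

\medskip
Choose $m_0\ge2$ such that, for all $m\ge m_0$, we have $J_m=S_m$ and $S_m$ generates $\sO_U(mD)$. Fix $m\ge m_0$. Global generation of $f_*\sO_X(mD)\otimes\sL^l$ over $V$ is the condition
\[
 S_m=\sO_Y(V)\cdot H^0(X,mD+lH). \tag{$*_l$}
\]
It holds for large $l$ because $\sL$ is ample. By descending induction, it remains to prove the following.

\begin{claim}\label{claim:descent}
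If $l\ge m(jn+1)$, then $(*_{l+1})$ implies $(*_l)$.
\end{claim}

By $(*_{l+1})$, the linear system $|mD+(l+1)H|$ has no base points in $U$. On the normalized blowup $W$ of its base ideal, write
\[
 mD+(l+1)H=P+F,
\]
where $P$ is globally generated and $F\ge0$ is supported over $\Gamma$. Put
\[
 N\coloneqq(m-1)D+lH-\frac{m-1}{m}F
  =\frac{m-1}{m}P+\Bigl(\frac{l+1}{m}-1\Bigr)H.
\]
Since $(l+1)/m-1>jn$, the divisor $N-jnH$ is a combination of $P$ and $H$ with positive coefficients. It is therefore the pullback of an ample $\QQ$-divisor under the morphism $W\to\mathbb P^c_R\times_RY$ defined by $P$ and $f$. This morphism is quasi-finite on $U$, because $P|_U=mD|_U$ is ample on the fibers of $f$. So $N-jnH$ is big and semiample, and Proposition~\ref{prop:mult} applies to $N$ with $A=jL$.

The difference of $N$ and $(m-1)D$ is supported over $\Gamma$, so by Lemma~\ref{lem:basic}(1) either divisor may be used to define $J_m$. We obtain
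\[
 S_m=J_m=\bigcup_{k\ge1}\bT(N+k\Gamma)
 =\bigcup_{k\ge1}H^0(Y,kG)\cdot\bT(N)
 \subset\sO_Y(V)\cdot\bT(N).
\]
Finally, $N\le(mD+lH)-D$, so $\bT(N)\subset H^0(X,mD+lH)$ by Lemma~\ref{lem:basic}. This proves $(*_l)$, and with it the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:B}]
All points of $U$ are good by Remark~\ref{rmk:tau}, so Theorem~\ref{thm:general} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:A}]
Let $K$ be the fraction field of $R$. We treat $V_\fm$ and $V_K$ separately and take the larger of the two values of $m_0$.

Let $Z\subset X$ be the closed set of points that are not good. If $Z\cap U_\fm$ were nonempty, it would contain a closed point of $X$, since $X_\fm$ is of finite type over a field. Proposition~\ref{prop:bcm} excludes this. Hence the open set $V\setminus f(Z)$ contains $V_\fm$, and Theorem~\ref{thm:general} with $j=1$ gives the assertion over it.

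Next consider $f_K\colon X_K\to Y_K$ over the field $K$. We have $\dim Y_K=n$ by flatness. The pair $(U_K,\Delta|_{U_K})$ is klt, as this can be checked on completed local rings. By Proposition~\ref{prop:klt} and Theorem~\ref{thm:general}, both applied over $K$, the restriction to $Y_K$ of $\sF=f_*\sO_X(mD)\otimes\sL^l$ is globally generated over $V_K$ for large multiples $m$ of $r$ and $l\ge m(n+1)$. Since $H^0(Y_K,\sF|_{Y_K})=H^0(Y,\sF)\otimes_RK$, the global sections of $\sF$ generate it at every point of $V_K$.
\end{proof}

\begin{remark}
On the closed fiber, the proof of Theorem~\ref{main:A} uses only condition \eqref{eq:plus} at closed points. Moreover, Proposition~\ref{prop:bcm} does not require $R$ to be a DVR. So when $V=Y$, Theorem~\ref{main:B} remains true if the condition on $\tau_+$ is replaced by BCM-regularity at the closed points of $X$: the good locus is then open and contains every closed point.
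\end{remark}

\end{document}
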